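# Constant-rate release is optimal to second order for long production lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choosing when to release jobs into $N$ stations in series, so as to minimize flow time at a given throughput, is a classical control problem whose state space grows exponentially in $N$. Feedback ("pull") rules such as CONWIP are widely held to outperform open-loop ("push") rules. We solve the problem to second order for long lines, and find that releasing jobs at equal intervals attains the optimum. For unit-rate exponential stations and throughput $\rho$, the minimal mean flow time over all feedback policies is
$$\frac{N-\beta\,(N/4\rho)^{1/3}+o(N^{1/3})}{1-\rho},$$
where $-\beta=-1.2065\ldots$ is the mean of the GOE Tracy–Widom law. The optimality gap of constant release is $O(N^{2/9}\log^2N)/(1-\rho)$, uniformly into heavy traffic, whereas CONWIP misses the second-order term entirely. For general service times, we prove first-order optimality at every load and the $N^{2/9}\log^2N$ bound in heavy traffic. The proofs combine a convexity argument of Xin and Goldberg with estimates for last-passage percolation.

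## 1. Introduction

Production control systems fall into two families, according to how they admit work. A *push* system releases jobs on a schedule fixed in advance. A *pull* system releases them in response to the state of the shop floor. The best-known pull rules are kanban and CONWIP (Spearman et al. 1990), which keeps work-in-process constant by admitting a job whenever one leaves. Data networks face the same choice, between rate control and window control.

The basic model for comparing the two families is a line of $N$ single-server stations. One seeks the release rule that minimizes mean flow time, or equivalently work-in-process, at a prescribed throughput. Even with exponential service times, this is a Markov decision problem with an $N$-dimensional state. *Dynamic programming is therefore limited to short lines, and the optimal policy for a long line is not known.*

The literature has concentrated on structure, small systems and heuristics. Monotonicity properties of optimal controls were proved by Ghoneim and Stidham (1985) and Weber and Stidham (1987), and two-station lines were studied in detail by Veatch and Wein (1994). Wein (1990, 1992) derived release rules from Brownian control problems, whose dimension again grows with $N$. Lazar (1983) showed that a window is optimal when the admission rate may depend only on the total population. Spearman and Zazanis (1992) conjectured that pull systems are less congested than push systems, and verified this for exponential lines when push is modelled by Poisson releases. The greater efficiency of CONWIP is stated as a general principle in Hopp and Spearman (2008).

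The simplest push rule is the *constant-release policy*, which admits jobs at equal intervals. By convexity, it is best among release processes that are independent of the service times (cf. Humblet 1982, Hajek 1983, Shanthikumar and Yao 1991). Long lines with such exogenous input are well understood through last-passage percolation (Glynn and Whitt 1991, Baccelli et al. 2000), and regularly spaced initial data are known to produce GOE Tracy–Widom fluctuations (Ferrari and Occelli 2018). These results do not cover feedback, under which the input is correlated with the service times. *To our knowledge, it has remained open which release policies are nearly optimal for a long line, and how much feedback can gain over the best push rule.*

Our starting point is an argument from inventory theory. Goldberg et al. (2016) proved that constant orders are asymptotically optimal in lost-sales models with long lead times. Xin and Goldberg (2016) sharpened this by noting that inventory is a convex function of the outstanding orders. These orders are independent of the demand during the lead time and have equal long-run means, so Jensen's inequality replaces them by a constant. Xin and Goldberg (2018) used a conditional form of the argument for dual sourcing; see also Bai et al. (2023). In all of this work, the delay between decision and effect is a parameter of the model.

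### 1.1. Our contributions

We determine the optimal flow time of a long exponential line to second order, and show that constant release attains it. Relative to Poisson releases, the largest saving that any policy can achieve is of order $N^{1/3}$. Constant release captures a fraction of this saving that tends to one, and CONWIP a fraction that tends to zero. The principle that CONWIP is more efficient than push therefore fails for long lines once the push system releases evenly.

The main new ingredient is a lower bound valid for all feedback policies. The line has no built-in lead time, since the controller sees the state at once. We show that it creates one: the departure time of a job is governed by releases made order $N$ jobs earlier, within a window of about $N^{2/3}$ jobs. Those releases are independent of the service times of all later jobs, so the argument of Xin and Goldberg applies to them. What is lost is the randomness inside the window, of order $(N^{2/3})^{1/3}=N^{2/9}$ up to logarithms. This last step is a form of the slow decorrelation phenomenon (Corwin et al. 2012).

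### 1.2. Outline of paper

Section 2 defines the problem and the constant-release policy, and states our results. Section 3 proves the bound on the optimality gap. Section 4 concludes and lists what remains open. The remaining proofs are in the appendix, Section 5.

## 2. Main results

### 2.1. Model description and problem statement

Jobs $j=1,2,\ldots$ are drawn from an unlimited supply and visit stations $1,\ldots,N$, where they are served in order of release. Job $j$ needs time $S_{j,k}\ge0$ at station $k$. The $S_{j,k}$ are independent with finite means, and their law does not depend on $j$.

A policy $\pi$ specifies release times $0\le R_1\le R_2\le\cdots$ and completion times $T_{j,k}$ satisfying
$$T_{j,k}\ \ge\ \max(T_{j-1,k},\,T_{j,k-1})+S_{j,k},\qquad T_{j,0}=R_j,\quad T_{0,k}=0. \tag{1}$$
Strict inequality allows for deliberate idling and blocking, as in kanban systems.

Fix a throughput $\rho\in(0,1)$ and put $a=1/\rho$. We call $\pi$ *admissible* if the following hold.

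- Each $R_j$ is a measurable function of $\{S_{i,k}:i<j,\ k\le N\}$ and of an independent random seed.
- $\limsup_{J\to\infty}\mathbb E[R_J]/J\le a$.

The first condition holds for every non-anticipating feedback rule, because the history of the line before $R_j$ involves only jobs $i<j$. It even lets the controller see all future service times of the jobs already released. The long-run mean flow time and its optimal value are
$$F(\pi)=\limsup_{J\to\infty}\frac1J\sum_{j=1}^J\mathbb E[T_{j,N}-R_j],\qquad \mathrm{OPT}=\inf_{\pi\text{ admissible}}F(\pi).$$

### 2.2. Constant-release policy

The constant-release policy $\pi_\rho$ sets $R_j=aj$ and satisfies (1) with equality.

A *path* is a sequence of lattice points in which each step raises one coordinate by one. Its *weight* is the sum of the array entries that it visits. Let $L_j(n)$ be the largest weight, in the array $S$, of a path from $(j-n+1,1)$ to $(j,N)$. Iterating (1) gives
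$$T_{j,N}\ \ge\ \max_{1\le n\le j}\big(R_{j-n+1}+L_j(n)\big), \tag{2}$$
with equality when (1) holds with equality.

It is convenient to look backwards from job $j$. Let $\{\omega_{i,k}:i\ge1,\ 1\le k\le N\}$ be independent, with $\omega_{i,k}$ distributed as $S_{1,N+1-k}$. We call $i$ the row and $k$ the column. Let $L(n,k)$ be the largest $\omega$-weight of a path from $(1,1)$ to $(n,k)$, and put
$$X_n=L(n,N)-a(n-1).$$
Under the identification $\omega_{i,k}=S_{j+1-i,\,N+1-k}$, we have $L_j(n)=L(n,N)$ for $n\le j$. Monotone convergence in (2) then gives
$$F(\pi_\rho)=\mathbb E\Big[\sup_{n\ge1}X_n\Big]. \tag{3}$$

### 2.3. Main results

We say that the line is *exponential* if every $S_{j,k}$ is exponential with mean one. For such lines we fix $\rho_0\in(0,1)$. The symbols $C,c,N_0$ denote positive constants that depend only on $\rho_0$ and may change from line to line.

**Theorem 1 (Optimality gap of constant release).** *For an exponential line, all $N\ge2$ and all $\rho\in[\rho_0,1)$,*
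$$0\ \le\ F(\pi_\rho)-\mathrm{OPT}\ \le\ \frac{C\,N^{2/9}(\log N)^2}{1-\rho}.$$

Poisson releases give mean flow time $N/(1-\rho)$. The next result shows that the gap in Theorem 1 is of smaller order than the saving available relative to this benchmark.

**Theorem 2 (The optimal flow time to second order).** *Consider an exponential line.*

*(i) For all $N\ge N_0$ and $\rho\in[\rho_0,1)$,*
$$\frac{N-CN^{1/3}}{1-\rho}\ \le\ \mathrm{OPT}\ \le\ F(\pi_\rho)\ \le\ \frac{N-cN^{1/3}}{1-\rho}.$$

*(ii) For fixed $\rho\in(0,1)$, as $N\to\infty$, both $\mathrm{OPT}$ and $F(\pi_\rho)$ equal*
$$\frac{N-\beta\,(N/4\rho)^{1/3}+o(N^{1/3})}{1-\rho},$$
*where $-\beta$ is the mean of the GOE Tracy–Widom distribution.*

The limit law behind the expansion of $F(\pi_\rho)$ comes from the literature on last-passage percolation. What is new in (ii) is that no feedback policy does better.

#### 2.3.1. Comparison with CONWIP

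CONWIP with $W$ cards sets $R_j=T_{j-W,N}$ for $j>W$. An exponential line then becomes a closed cyclic network with a uniform stationary law. Its throughput is $W/(W+N-1)$, and its mean flow time is $W+N-1$. Throughput at least $\rho$ thus forces a flow time of at least $(N-1)/(1-\rho)$. So CONWIP saves at most one station's worth of delay relative to Poisson releases, and Theorem 2(i) gives the following.

**Corollary 1.** *For an exponential line with $N\ge N_0$ and $\rho\in[\rho_0,1)$, every admissible CONWIP policy has mean flow time at least $F(\pi_\rho)+cN^{1/3}/(1-\rho)$.*

This is consistent with the theorem of Spearman and Zazanis (1992), whose push system uses Poisson releases. It says nothing about other merits of pull systems, such as robustness to misestimated capacity.

#### 2.3.2. General service times

**Theorem 3.** *Let $N\ge2$.*

*(i) Suppose that $\mathbb E[S_{1,k}]\le1$ and $\mathbb E[e^{\gamma S_{1,k}}]\le M$ for all $k$, for some $\gamma>0$ and $M<\infty$. Then*
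$$F(\pi_\rho)-\mathrm{OPT}\le C_*\sqrt N(\log N)^{3/2},$$
*where $C_*$ depends only on $\rho,\gamma,M$.*

*(ii) Suppose that the $S_{j,k}$ are i.i.d. with mean one, variance $\sigma^2>0$ and finite fourth moment. Then $f_N=\lim_{\rho\uparrow1}(1-\rho)F(\pi_\rho)/\sigma^2$ exists and does not depend on the service law. Moreover, for an absolute constant $C$,*
$$\limsup_{\rho\uparrow1}\,(1-\rho)\big(F(\pi_\rho)-\mathrm{OPT}\big)\le C\sigma^2N^{2/9}(\log N)^2 .$$

Since $\mathrm{OPT}\ge\sum_k\mathbb E[S_{1,k}]$, part (i) gives $F(\pi_\rho)/\mathrm{OPT}\to1$ whenever the mean service times are bounded away from zero. The stations need not be identical. In part (ii), Theorem 2(i) shows that $N-f_N$ is of order $N^{1/3}$, so the gap is again of lower order than the second term.

## 3. Proof of Theorem 1

We begin with the lower bound, which holds for arbitrary service laws. The right side of (2) plays the role that Lindley's recursion plays in Xin and Goldberg (2016). We apply Jensen's inequality twice, first over the old release decisions and then over time.

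**Proposition 1.** *Let $0\le n_0<n_1$ be integers, and let $\mathcal G$ be the $\sigma$-field generated by rows $1,\ldots,n_0$ of $\omega$. Then*
$$\mathrm{OPT}\ \ge\ \mathbb E\Big[\max_{n_0<n\le n_1}\mathbb E[X_n\mid\mathcal G]\Big].$$

*Proof.* For a vector $\delta=(\delta_n)_{n_0<n\le n_1}$, define
$$\varphi(\delta)=\mathbb E\Big[\max_{n_0<n\le n_1}\big(\mathbb E[L(n,N)\mid\mathcal G]-\delta_n\big)\Big].$$
This function is convex, continuous and non-increasing in each coordinate.

Fix an admissible policy; every $R_j$ then has finite mean. For $j\ge n_1$, let $\mathcal G_j$ be generated by the service times of jobs $j-n_0+1,\ldots,j$. If $n>n_0$, then $R_{j-n+1}$ is independent of $\mathcal G_j$. By (2) and the conditional Jensen inequality,
$$\mathbb E[T_{j,N}\mid\mathcal G_j]\ \ge\ \max_{n_0<n\le n_1}\big(\mathbb E[R_{j-n+1}]+\mathbb E[L_j(n)\mid\mathcal G_j]\big).$$
Taking expectations and subtracting $\mathbb E[R_j]$ gives
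$$\mathbb E[T_{j,N}-R_j]\ge\varphi(\delta^j),\qquad\text{where }\ \delta^j_n=\mathbb E[R_j-R_{j-n+1}].$$

The $\delta^j_n$ telescope in $j$, so $\sum_{j=n_1}^J\delta_n^j\le(n-1)\mathbb E[R_J]$. By convexity and monotonicity of $\varphi$,
$$\frac{1}{J-n_1+1}\sum_{j=n_1}^J\mathbb E[T_{j,N}-R_j]\ \ge\ \varphi\bigg(\Big(\frac{(n-1)\mathbb E[R_J]}{J-n_1+1}\Big)_{n}\bigg).$$
Letting $J\to\infty$ and using the throughput constraint, we obtain $F(\pi)\ge\varphi\big((a(n-1))_n\big)$, which is the claim. ∎

Taking $n_0=0$ gives $\mathrm{OPT}\ge\mathbb E[X_n]$ for every $n$. For an exponential line, this bound is too weak by order $N^{1/3}$. We will instead place $n_0$ just below the indices at which the supremum in (3) is typically attained.

For the rest of this section the line is exponential and $\rho\in[\rho_0,1)$. Put
$$b=\frac1{1-\rho},\qquad \kappa=\Big(\frac{\rho}{1-\rho}\Big)^2,\qquad Y(n,k)=\frac{L(n,k)-an-bk}{\sqrt\kappa},\qquad Z=\sup_{n\ge1}Y(n,N).$$
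Note that $\sqrt\kappa=\rho b=b-1=1/(a-1)$, and that $\kappa\ge c$. By (3),
$$F(\pi_\rho)=a+bN+\sqrt\kappa\;\mathbb E[Z]. \tag{4}$$

We need two estimates, both proved in Section 5. The first says that $Y(\cdot,k)$ is at most of order $k^{1/3}$, and decreases away from $n=\kappa k$. The second says that it is not much smaller than this near $n=\kappa k$.

**Lemma 1.** *For $k\ge1$ let*
$$\xi_k=\sup_{n\ge1}\Big(\frac{Y(n,k)}{k^{1/3}}+\frac{|n/\kappa-k|}{32\,k^{2/3}}\Big).$$
*Then $\mathbb P(\xi_k>y)\le C\exp(-cy^{2/3})$ for all $y\ge0$.*

**Lemma 2.** *If $k\ge1$ and $\kappa k\le n\le\kappa(k+k^{2/3})+2$, then $\mathbb P\big(Y(n,k)\le-xk^{1/3}\big)\le Ce^{-cx}$ for all $x\ge0$. In particular, $\mathbb E[Y(n,k)]\ge-Ck^{1/3}$.*

*Proof of Theorem 1.* The first inequality holds because $\pi_\rho$ is admissible. For the second, we exhibit a number $\mathrm{LB}\le\mathrm{OPT}$ such that
$$F(\pi_\rho)-\mathrm{LB}\ \le\ C\sqrt\kappa\,N^{2/9}(\log N)^2. \tag{5}$$
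This suffices, since $\sqrt\kappa\le b$.

By Lemma 1, we can choose $K=K(\rho_0)\ge1$ so that $\Lambda=K(\log N)^{3/2}$ satisfies $\mathbb E[(\xi_k-\Lambda)^+]\le CN^{-2}$ for all $k$. Let
$$m=\lceil192\,\Lambda N^{2/3}\rceil,$$
and choose $N_0$ so that $2/\kappa\le m<N/2$ whenever $N\ge N_0$.

If $N<N_0$, take $\mathrm{LB}=\mathbb E[X_{\lceil\kappa N\rceil}]$. Then (4) and Lemmas 1 and 2 give $F(\pi_\rho)-\mathrm{LB}\le C\sqrt\kappa N^{1/3}$, which implies (5) for these boundedly many $N$. From now on let $N\ge N_0$, and put
$$n_0=\lceil\kappa(N-m)\rceil,\qquad \mathcal K=\{N-2m,\ldots,N\},\qquad V=\max_{k\in\mathcal K}Y(n_0,k).$$

*Step 1: cutting paths at row $n_0$.* Let $L'_k(i)$ be the largest weight of a path from $(n_0+1,k)$ to $(n_0+i,N)$. The process $L'_k(\cdot)$ is independent of $\mathcal G$ and distributed as $L(\cdot,N-k+1)$. Define $Y'_k(i)$ and $\xi'_k$ from it as $Y(i,N-k+1)$ and $\xi_{N-k+1}$ are defined from $L$.

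A path passes from row $n_0$ to row $n_0+1$ in exactly one column, so
$$L(n_0+i,N)=\max_{k\le N}\big(L(n_0,k)+L'_k(i)\big).$$
That column is counted in both pieces, and $b/\sqrt\kappa=a$. Hence
$$Y(n_0+i,N)=a+\max_{k\le N}\big(Y(n_0,k)+Y'_k(i)\big). \tag{6}$$

*Step 2: the lower bound.* Let $i_k=\lceil\kappa(N-k+1)\rceil$, and define
$$\mathrm{LB}=a+\mathbb E\Big[\max_{k\in\mathcal K}\big(L(n_0,k)+\mathbb E[L'_k(i_k)]-a(n_0+i_k)\big)\Big]. \tag{7}$$
Step 1 and Proposition 1, with $n_1=n_0+\max_{k\in\mathcal K}i_k$, show that $\mathrm{LB}\le\mathrm{OPT}$. By Lemma 2, $\mathbb E[Y'_k(i_k)]\ge-C(2m+1)^{1/3}$ for $k\in\mathcal K$. Therefore
$$\mathrm{LB}\ \ge\ a+bN+\sqrt\kappa\,\big(a+\mathbb E[V]-Cm^{1/3}\big). \tag{8}$$

*Step 3: the upper bound.* Let $\Xi$ be the maximum of $\Lambda,\xi_1,\ldots,\xi_N,\xi'_1,\ldots,\xi'_N$. Then $\mathbb E[\Xi-\Lambda]\le C/N$. By (6), $Z$ is a supremum of terms of three kinds.

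- If $n\le n_0$, then $N-n/\kappa\ge m-1/\kappa\ge m/2$. Hence
$$Y(n,N)\le N^{1/3}\Xi-\frac{m}{64N^{1/3}}\le N^{1/3}(\Xi-3\Lambda).$$
- If $k<N-2m$, then $n_0/\kappa-k\ge m$, so $Y(n_0,k)\le N^{1/3}(\Xi-6\Lambda)$. Hence, for all $i$,
$$a+Y(n_0,k)+Y'_k(i)\le a+N^{1/3}(2\Xi-6\Lambda).$$
- If $k\in\mathcal K$, then for all $i$,
$$a+Y(n_0,k)+Y'_k(i)\le a+V+(2m+1)^{1/3}\Xi.$$

Terms of the first two kinds are at most $a-\Lambda N^{1/3}+2N^{1/3}(\Xi-\Lambda)$. Writing $x^-=\max(-x,0)$, we conclude that
$$Z\ \le\ a+V+(2m+1)^{1/3}\,\Xi+2N^{1/3}(\Xi-\Lambda)+\big(V+\Lambda N^{1/3}\big)^-.$$
Since $V\ge Y(n_0,N-m)$, Lemma 2 shows that the last term has mean at most $CN^{1/3}e^{-c\Lambda}\le C$. Thus
$$\mathbb E[Z]\le a+\mathbb E[V]+Cm^{1/3}\Lambda.$$
Combining this with (4) and (8) gives $F(\pi_\rho)-\mathrm{LB}\le C\sqrt\kappa\,m^{1/3}\Lambda$. Finally, $m^{1/3}\Lambda\le CN^{2/9}\Lambda^{4/3}\le CN^{2/9}(\log N)^2$, which proves (5). ∎

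## 4. Conclusion

We have determined the optimal flow time of a long exponential line up to $o(N^{1/3})$, and shown that releasing at equal intervals attains it. No feedback rule improves the second-order term, and CONWIP does not achieve it. For general service times, constant release is optimal to first order at every load, and to second order when the heavy-traffic limit is taken first.

Several questions remain.

- We do not know the true order of the gap, and we do not expect the exponent $2/9$ to be sharp.
- Our constants are not optimized, so Corollary 1 does not give a practical threshold on $N$. Some threshold is needed, since CONWIP with one card is optimal for $N=1$.
- We have not proved second-order optimality for general service laws at a fixed load. Section 3 would give it from analogues of Lemmas 1 and 2, but such estimates belong to the open universality problem for last-passage percolation.
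- Proposition 1 uses only the representation (2), so it may also be useful for lines with finite buffers and for assembly networks.

## 5. Appendix

### 5.1. Proof of Lemma 1

We use an identity of Rains (2000), in the form used for tail bounds by Emrah et al. (2020). Let $0<z<w<1$. Extend the array by independent exponential weights $\omega_{i,0}$ of rate $w$ and $\omega_{0,l}$ of rate $1-z$, for $i,l\ge1$, and put $\omega_{0,0}=0$. If $G$ is the largest weight of a path from $(0,0)$ to $(n,k)$, then
$$\mathbb E\big[e^{(w-z)G}\big]=\Big(\frac wz\Big)^n\Big(\frac{1-z}{1-w}\Big)^k=\exp\int_z^w\Big(\frac nv+\frac k{1-v}\Big)dv. \tag{9}$$

For each $n'\le n$, $G$ is at least $\sum_{i\le n-n'}\omega_{i,0}$ plus the largest weight of a path from $(n-n'+1,1)$ to $(n,k)$. By Jensen's inequality, replacing the $\omega_{i,0}$ in this bound by their mean $1/w$ can only lower the exponential moment. After rotating the $n\times k$ array by a half turn, we see that the right side of (9) bounds $\mathbb E[e^{(w-z)H}]$, where
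$$H=\max_{1\le n'\le n}\Big(L(n',k)+\frac{n-n'}{w}\Big).$$

*Choice of $w$ and $z$.* Put $u=n/\kappa$, $d=u-k$ and $g=u+k$. For $|s|\le\frac12$ let $v(s)=\rho+\rho(1-\rho)s$. Then
$$\frac1{v(s)}-a=-\frac{1}{\sqrt\kappa}\cdot\frac{s}{1+(1-\rho)s},\qquad \frac1{1-v(s)}-b=\sqrt\kappa\cdot\frac{s}{1-\rho s}. \tag{10}$$
With $s_0=d/(4g)\in[-\frac14,\frac14]$, it follows that
$$\frac1{\sqrt\kappa}\Big(\frac n{v(s)}+\frac k{1-v(s)}-an-bk\Big)\le-ds+2gs^2=-\frac{d^2}{8g}+2g(s-s_0)^2 .$$
Take $t=g^{-1/3}/4\le\frac14$, $z=v(s_0-t)$ and $w=v(s_0+t)$. Then $(w-z)\sqrt\kappa=2\rho^2t$. Integrating the last display over $[s_0-t,s_0+t]$ gives
$$\mathbb E\exp\bigg(2\rho^2t\Big(\frac{H-an-bk}{\sqrt\kappa}+\frac{d^2}{8g}\Big)\bigg)\le\exp\Big(\tfrac43\rho^2gt^3\Big)\le2. \tag{11}$$

*One block of rows.* Let $B$ be the set of $n'\ge1$ with $0\le n-n'\le\kappa k^{2/3}$. For $n'\in B$,
$$Y(n',k)\le\frac{H-an-bk}{\sqrt\kappa}+\frac{(n-n')(a-1/w)}{\sqrt\kappa}.$$
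By (10), $(a-1/w)/\sqrt\kappa\le(|s_0|+t)/\kappa$. The last term above is therefore at most
$$g^{2/3}(|s_0|+t)=\frac{|d|}{4g^{1/3}}+\frac{g^{1/3}}4\le\frac{d^2}{16g}+\frac{g^{1/3}}2.$$
Markov's inequality and (11) now give, for every real $x$,
$$\mathbb P\bigg(\max_{n'\in B}Y(n',k)+\frac{d^2}{16g}\ \ge\ \big(x+\tfrac12\big)g^{1/3}\bigg)\le2e^{-\rho^2x/2}. \tag{12}$$

Let $r=|d|k^{-2/3}$. Then $g\le k(2+r)$, and so $d^2/g\ge k^{1/3}r^2/(2+r)\ge k^{1/3}(r-2)$. Fix $y\ge1$, and suppose that the expression defining $\xi_k$ exceeds $y$ at some $n'\in B$. Since $|n'/\kappa-k|\le(r+1)k^{2/3}$, we then have
$$\max_{n'\in B}Y(n',k)+\frac{d^2}{16g}\ \ge\ k^{1/3}\Big(y+\frac{r-5}{32}\Big)\ \ge\ \frac{k^{1/3}(y+r)}{32}\ \ge\ \frac{(y+r)^{2/3}}{41}\,g^{1/3}.$$
The last step uses $g\le2k(y+r)$. By (12), this event has probability at most $3\exp\big(-\rho^2(y+r)^{2/3}/82\big)$.

*Summing over blocks.* Let $n$ range over the positive multiples of $\lceil\kappa k^{2/3}\rceil$. The sets $B$ then cover all rows. Successive values of $d$ differ by at least $k^{2/3}$, so each interval $[i,i+1)$ contains the value $r$ of at most two blocks. Hence
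$$\mathbb P(\xi_k>y)\le6\sum_{i\ge0}\exp\big(-\rho_0^2(y+i)^{2/3}/82\big)\le C\exp(-cy^{2/3}).$$
Enlarging $C$ covers $y<1$. ∎

### 5.2. Proof of Lemma 2

For integers $p\ge q\ge1$, both $L(p,q)$ and $L(q,p)$ are distributed as the largest eigenvalue of a $q\times q$ complex Wishart matrix with $p$ degrees of freedom (Johansson 2000). Theorem 2 of Ledoux and Rider (2010) then gives absolute constants $C,c$ such that, for $0<\varepsilon\le1$,
$$\mathbb P\Big(L(p,q)\le(1-\varepsilon)(\sqrt p+\sqrt q)^2\Big)\le C\exp\Big(-c\,pq\,\varepsilon^3\min\big(\varepsilon^{-1},\sqrt{p/q}\big)\Big).$$

Choose $\varepsilon$ so that $\varepsilon(\sqrt p+\sqrt q)^2=xp^{1/2}q^{-1/6}$; if $\varepsilon>1$, the event is empty. Then $\varepsilon\ge xp^{-1/2}q^{-1/6}/4$, so the exponent is at least $c\min(x^2,x^3)$ in absolute value. Hence, for all $x\ge0$,
$$\mathbb P\Big(L(p,q)\le(\sqrt p+\sqrt q)^2-xp^{1/2}q^{-1/6}\Big)\le Ce^{-cx}.$$

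Apply this with $p=\max(n,k)$ and $q=\min(n,k)$. Since $\kappa\ge c$, we have $p\le C\kappa k$ and $q\ge ck$. Thus $p^{1/2}q^{-1/6}\le C\sqrt\kappa\,k^{1/3}$. Moreover,
$$(\sqrt n+\sqrt k)^2-an-bk=-\sqrt\kappa\big(\sqrt{n/\kappa}-\sqrt k\big)^2\ge-C\sqrt\kappa\,k^{1/3},$$
because $0\le n/\kappa-k\le Ck^{2/3}$. Dividing by $\sqrt\kappa$ completes the proof. ∎

### 5.3. Proof of Theorem 2

*Part (i).* Proposition 1 with $n_0=0$ and Lemma 2 give $\mathrm{OPT}\ge\mathbb E[X_{\lceil\kappa N\rceil}]\ge bN-CbN^{1/3}$.

For the upper bound we compare with Poisson releases. Let $A_i$ be the partial sums of i.i.d. exponential variables of mean $a$, independent of $\omega$, and put $\bar A_i=(ai-A_i)/\sqrt\kappa$. By (2), the stationary flow time under Poisson releases is distributed as $\sup_n(L(n,N)-A_{n-1})$. By the product form for exponential queues in series, its mean is $bN$. Thus
$$bN=a+bN+\sqrt\kappa\;\mathbb E\Big[\sup_n\big(Y(n,N)+\bar A_{n-1}\big)\Big]. \tag{13}$$

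Let $\hat n$ be the smallest maximizer of $Y(\cdot,N)$. By Lemmas 1 and 2, it exists almost surely and has finite mean. Independence then gives $\mathbb E[\bar A_{\hat n-1}]=0$.

Let $\check n$ be whichever of $\lceil\kappa N\rceil$ and $\lceil\kappa N\rceil+\lceil\kappa N^{2/3}\rceil$ is farther from $\hat n$. Then $\ell=|\check n-\hat n|\ge\kappa N^{2/3}/2$. Put
$$\Gamma=Z-Y(\check n,N)\ge0,\qquad \Delta=\bar A_{\check n-1}-\bar A_{\hat n-1}.$$
Comparing the indices $\hat n$ and $\check n$ gives
$$\sup_n\big(Y(n,N)+\bar A_{n-1}\big)\ \ge\ Z+\bar A_{\hat n-1}+(\Delta-\Gamma)^+. \tag{14}$$

The variable $\Gamma$ is at most the sum of $Z-Y(n,N)$ over the two candidates $n$. Lemmas 1 and 2 therefore give $\mathbb E[\Gamma]\le C_1N^{1/3}$ for some $C_1=C_1(\rho_0)$, and so $\mathbb P(\Gamma\le2C_1N^{1/3})\ge\frac12$.

Given $\omega$, the variable $\Delta$ is, up to sign, a centered sum of $\ell$ i.i.d. exponential variables. Its standard deviation is $a\sqrt{\ell/\kappa}\ge N^{1/3}/2$. Since $\ell\ge cN^{2/3}$, the central limit theorem gives
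$$\mathbb P\big(\Delta\ge(2C_1+1)N^{1/3}\mid\omega\big)\ge c\qquad\text{for }N\ge N_0.$$
Hence $\mathbb E[(\Delta-\Gamma)^+]\ge cN^{1/3}$. Combining (4), (13) and (14), we obtain $F(\pi_\rho)\le bN-c\sqrt\kappa N^{1/3}$. As $\sqrt\kappa\ge\rho_0b$, this proves (i).

*Part (ii).* We use two published results about the Airy$_2$ process $\mathcal A$. Let
$$\chi=\kappa^{-1/6}(1+\sqrt\kappa)^{4/3}=\rho^{-1/3}b,\qquad \tau=2\kappa^{2/3}(1+\sqrt\kappa)^{2/3}.$$

- For fixed $\kappa$, the process
$$x\mapsto\frac{\sqrt\kappa\;Y\big(\lfloor\kappa N+\tau xN^{2/3}\rfloor,N\big)}{\chi N^{1/3}}$$
converges in distribution to $\mathcal A(x)-x^2$, uniformly on compact sets (Dauvergne et al. 2023, for exponential last-passage percolation).
- The variable $4^{1/3}\sup_x(\mathcal A(x)-x^2)$ has the GOE Tracy–Widom law (Johansson 2003, Corwin et al. 2013).

If $|n-\kappa N|\ge\tau xN^{2/3}$ with $x>0$, then $Y(n,N)/N^{1/3}\le\xi_N-\tau x/(32\kappa)$. Also,
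$$Y(\lceil\kappa N\rceil,N)\ \le\ Z\ \le\ N^{1/3}\xi_N. \tag{15}$$
By Lemmas 1 and 2, the probability that $Z$ is attained in this outer range tends to zero as $x\to\infty$, uniformly in $N$. Hence $\sqrt\kappa Z/(\chi N^{1/3})$ converges in distribution to $\sup_x(\mathcal A(x)-x^2)$.

The same lemmas and (15) give uniform integrability. Therefore
$$\sqrt\kappa\,\mathbb E[Z]=-\beta\,4^{-1/3}\chi N^{1/3}+o(N^{1/3}).$$
The expansion of $F(\pi_\rho)$ follows from (4), and that of $\mathrm{OPT}$ from Theorem 1. ∎

### 5.4. Proof of Theorem 3

*Part (i).* In this part, constants depend on $\rho,\gamma,M$. Since $X_1\ge0$, for any integer $K\ge1$ we have
$$F(\pi_\rho)\le\mathbb E\Big[\max_{n\le KN}X_n\Big]+\sum_{n>KN}\mathbb E[X_n^+]. \tag{16}$$

Write $a=1+4\eta$. The moment assumptions provide $\lambda\in(0,\gamma)$ such that $\mathbb E[e^{\lambda\omega_{i,k}}]\le e^{\lambda(1+\eta)}$ for all $k$. Choose $K$ so large that $n\ge KN$ implies
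$$\binom{n+N}{N}\le e^{\lambda\eta n}\qquad\text{and}\qquad(1+\eta)N\le\eta n.$$
Summing over paths gives $\mathbb E[e^{\lambda X_n}]\le e^{\lambda(a-\eta n)}$ for such $n$. The sum in (16) is therefore bounded by a constant.

In the first $KN$ rows, truncate the weights at $h=3\gamma^{-1}\log N$. The total weight removed has mean at most $KN^2Me^{-\gamma h}/\gamma$, which is bounded.

Each truncated $L(n,N)$ is a function of at most $(K+1)N$ independent antidiagonals of the array. A path meets each antidiagonal at most once, so changing one of them changes the value by at most $h$. By the bounded differences inequality (McDiarmid 1989), each truncated $L(n,N)$ is sub-Gaussian with variance proxy $(K+1)Nh^2/4$. It follows that
$$\mathbb E\Big[\max_{n\le KN}X_n\Big]\le\max_{n\le KN}\mathbb E[X_n]+C_*\sqrt N(\log N)^{3/2}.$$
By Proposition 1 with $n_0=0$, the first term on the right is at most $\mathrm{OPT}$. This proves (i).

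*Part (ii).* Fix $N$. Put $\theta=a-1$ and $\kappa=\sigma^2/\theta^2$; for exponential service, this is the $\kappa$ of Section 3. Take $m$ and $N_0$ from Section 3 with $\rho_0=\frac12$, so that neither depends on $\rho$. Define $\mathrm{LB}$ by (7) if $N\ge N_0$, and as $\mathbb E[X_{\lceil\kappa N\rceil}]$ otherwise. The proof that $\mathrm{LB}\le\mathrm{OPT}$ did not use the exponential law.

We show that $\theta\,\mathrm{LB}/\sigma^2$ and $\theta F(\pi_\rho)/\sigma^2$ converge as $\theta\downarrow0$, to limits that do not depend on the service law. Let
$$M_n=\sum_{k\le N}\max_{i\le n}\Big|\sum_{l\le i}(\omega_{l,k}-1)\Big|.$$
A path consists of one segment in each column, so $|L(n,k)-(n+k-1)|\le2M_n$. By Doob's inequality, $\mathbb E[M_n^4]\le C'n^2$. Here and below, $C'$ depends on $N$ and on the service law.

By Donsker's theorem and the continuous mapping theorem (cf. Glynn and Whitt 1991), the processes
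$$t\mapsto\frac\theta{\sigma^2}\Big(L(1+\lfloor\kappa t\rfloor,k)-a\kappa t\Big),\qquad k\le N,$$
converge jointly and locally uniformly to $\mathcal B(t,k)-t$. The limit $\mathcal B$ is the last-passage process of $N$ independent standard Brownian motions. The bound on $M_n$ gives uniform integrability. So $\theta\,\mathrm{LB}/\sigma^2$ has a limit that does not depend on the service law. For each $t>0$, the same holds for $(\theta/\sigma^2)\,\mathbb E[\max_{n\le\lceil\kappa t\rceil}X_n]$.

It remains to control the larger indices. Let $n_2=\lceil\kappa t\rceil$, and take $\theta$ so small that $N+a\le\theta n_2/2$. For $l\ge0$ and $2^ln_2<n\le2^{l+1}n_2$, we then have
$$X_n\le2M_{2^{l+1}n_2}-2^{l-1}\theta n_2.$$
Using $(y-x)^+\le y^4/x^3$ for $x>0$ and $y\ge0$, and summing over $l$, we obtain
$$\mathbb E\Big[\sup_{n>n_2}X_n^+\Big]\le\frac{C'}{\theta^3n_2}\le\frac{C'}{\theta t}.$$
Letting $\theta\downarrow0$ and then $t\to\infty$ shows that $\theta F(\pi_\rho)/\sigma^2$ converges to $f_N=\mathbb E[\sup_{t\ge0}(\mathcal B(t,N)-t)]$.

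For exponential service $\sqrt\kappa=1/\theta$, so by (5) the two limits differ by at most $CN^{2/9}(\log N)^2$. The same is then true for every service law. Since $\theta/(1-\rho)\to1$, this proves (ii). ∎
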